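\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Integer points in the Gothen components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every genus $g\geq 2$, each connected component of the space of maximal representations of a closed surface group in $\Sp(4,\IR)$ contains a representation with values in $\Sp(4,\IZ)$. This applies in particular to the $2g-3$ exceptional components found by Gothen, each of which contains infinitely many mapping class group orbits of integer points. We also show that every lattice of $\Sp(4,\IR)$ contains the image of a Gothen representation.
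\end{abstract}

\maketitle

\section{Introduction}

Gothen showed in \cite{Gothen} that the maximal representations of the fundamental group of a closed surface of genus $g\geq 2$ in $\Sp(4,\IR)$ form $3\cdot 2^{2g}+2g-4$ connected components. All these representations are discrete and faithful \cite{BIW}. Among the components there are $2g-3$, now called the \emph{Gothen components}, in which every representation has Zariski dense image \cite{BGG,GW}.

We are interested in the integer points of these components, that is, in the representations with values in $\Sp(4,\IZ)$ or in another lattice; see \cite{Wienhard} for the general problem of integer points in higher Teichm\"uller spaces. Their existence is not automatic. For instance, the Teichm\"uller space of a closed surface contains no representation with values in $\SL(2,\IZ)$.

Long, Reid and Thistlethwaite \cite{LRT} found Zariski dense Hitchin representations in $\SL(3,\IZ)$ by deforming triangle groups, and Long and Thistlethwaite \cite{LT} treated $\SL(4,\IZ)$ and $\Sp(4,\IZ)$ in a similar way. Audibert obtained Zariski dense Hitchin representations in many lattices of split groups \cite{Aud1,Aud2}, and Zariski dense deformations of diagonal maximal representations in lattices of symplectic groups \cite{Aud3}. His method is to bend, in the sense of \cite{JM}, an arithmetic Fuchsian group lying in a copy of $\SL(2,\IR)$. Bending a representation continuously does not change its component, so this method cannot reach the Gothen components. To our knowledge, no representation in a Gothen component was known to take values in a lattice.

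In this paper we prove that every component, in every genus, contains a representation with values in $\Sp(4,\IZ)$ (Theorem \ref{main}). We follow the idea of the \emph{hybrid representations} of Guichard and Wienhard \cite{GW}, which are of Hitchin type on a subsurface and take values in $\SL(2,\IR)\times\SL(2,\IR)$ on its complement. The difficulty is to match the two kinds of pieces over $\IZ$ without passing to a finite cover. We do so with two pairs of pants having a symmetry of order three and the same boundary holonomy.

In \S\ref{euler} we define an Euler number which will tell the components apart, and in \S\ref{gluing} we describe the gluing. In \S\ref{integer} we give the integer matrices and prove the main theorem; we then show that each Gothen component contains infinitely many mapping class group orbits of integer points (Theorem \ref{infinite}). Finally, in \S\ref{lattices} we find Gothen representations in an arbitrary lattice of $\Sp(4,\IR)$ (Theorem \ref{everylattice}).

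\section{Preliminary notions}

\subsection{The symplectic group}\label{symplectic}

We endow $\IR^{2}$ and $V=\IR^4$ with the form $\omega(u,v)={}^tu\,\Omega\, v$, where $\Omega=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. If $V$ is written as an orthogonal sum of two symplectic planes, we denote by $h_1\oplus h_2$ the elements of the corresponding subgroup $\SL(2,\IR)\times\SL(2,\IR)$. A \emph{complex structure} is a symplectic matrix $J$ with $J^2=-1$; equivalently, $J$ is symplectic and $\Omega J$ is symmetric. It is \emph{positive} (resp.\ \emph{definite}) if the quadratic form $\omega(v,Jv)$ is positive definite (resp.\ definite).

Let $\rot(\theta)\in\SL(2,\IR)$ be the rotation of angle $\theta$. We denote by
$$\tau:\SL(2,\IR)\longrightarrow\Sp(4,\IR)$$
the irreducible representation, on binary cubic forms. We choose the sign of the invariant symplectic form so that
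\begin{equation}\label{weights}
\tau(\rot(\theta))\ \text{ is conjugate to }\ \rot(3\theta)\oplus\rot(-\theta).
\end{equation}
Then $\tau$ and the diagonal embedding induce the same map on fundamental groups.

Let $\xi$ be a continuous map from a circle to the set of Lagrangian planes of $V$, with pairwise transverse values. Given $z\neq z'$, a symplectic basis $(e_1,e_2,f_1,f_2)$ is \emph{adapted} to $(z,z')$ if $\xi(z)=\langle e_1,e_2\rangle$ and $\xi(z')=\langle f_1,f_2\rangle$. In such a basis we have, for $x\neq z$,
\begin{equation}\label{graph}
\xi(x)=\{(S(x)y,y)\mid y\in\IR^2\}
\end{equation}
with $S(x)$ symmetric and $S(z')=0$. We say that $\xi$ is a \emph{definite loop} if $S(x)$ is definite whenever $x,z,z'$ are distinct. By moving $z'$ one sees that all the differences $S(x)-S(x')$, $x\neq x'$, are then definite. Hence $S$ is strictly monotone on the complement of $z$, for the usual order on symmetric matrices.

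\subsection{Maximal representations and their components}

Let $Y$ be a compact connected oriented surface with $\chi(Y)<0$. The Toledo invariant of a representation $\pi_1(Y)\to\Sp(2n,\IR)$ is at most $n|\chi(Y)|$, and the representation is \emph{maximal} if equality holds; we refer to \cite{BIW}. The Toledo invariant depends continuously on the representation, it is locally constant if $Y$ is closed, and it is additive when $Y$ is cut along simple closed curves \cite[\S 3]{BIW}. In particular, a representation is maximal if its restrictions to all the pieces are.

We call $\iota:\pi_1(Y)\to\SL(2,\IR)$ \emph{Fuchsian} if it is maximal and its boundary holonomies are hyperbolic. These are the lifts of the holonomies of the suitably oriented hyperbolic metrics with geodesic boundary. If $\iota,\iota_1,\iota_2$ are Fuchsian, then $\tau\circ\iota$ and $\iota_1\oplus\iota_2$ are maximal.

From now on $\Sigma$ is a closed oriented surface of genus $g\geq2$ and $\Gamma=\pi_1(\Sigma)$. An element $\gamma\neq1$ of $\Gamma$ has an attracting and a repelling fixed point $\gamma^\pm$ on the circle $\partial\Gamma$.

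\begin{theorem}\cite{BILW,BIW,GW2}\label{limit}
A maximal representation $\rho:\Gamma\to\Sp(4,\IR)$ is discrete and faithful. It has an equivariant definite loop $\xi$, defined on $\partial\Gamma$, such that for $\gamma\neq1$ the plane $\xi(\gamma^+)$ is the sum of the generalized eigenspaces of $\rho(\gamma)$ for the eigenvalues of modulus $>1$. This loop depends continuously on $\rho$.
\end{theorem}

Fix a complex structure on $\Sigma$ and a square root of its canonical bundle. The theory of Higgs bundles attaches to a maximal representation an $\mathrm{O}(2,\IC)$-bundle $W$. It has Stiefel--Whitney classes $w_1$, $w_2$ and, when $w_1=0$, a degree $d\geq0$.

\begin{theorem}\cite{Gothen,BGG}\label{components}
The space of maximal representations $\Gamma\to\Sp(4,\IR)$ has the following connected components:
\begin{enumerate}
\item one for each pair $(w_1,w_2)$ with $w_1\neq0$;
\item one with $w_1=0$ for each degree $0\leq d<2g-2$;
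\item $2^{2g}$ Hitchin components, with $w_1=0$ and $d=2g-2$, which contain the representations $\tau\circ\iota$ for the $2^{2g}$ lifts $\iota$ of a hyperbolic holonomy.
\end{enumerate}
In the \emph{Gothen components}, those with $w_1=0$ and $0<d<2g-2$, every representation has Zariski dense image.
\end{theorem}

\begin{rem}\label{classes}
Multiplying a representation by a character $\eta:\Gamma\to\{\pm1\}$ tensors $W$ with the corresponding line bundle. This preserves $w_1$ and $d$, replaces $w_2$ by $w_2+w_1\cup\eta$, and permutes the Hitchin components transitively. We call an orbit of components under these multiplications a \emph{class}. There are thus $(2^{2g}-1)+(2g-1)$ classes, and each Gothen component is a class by itself.
\end{rem}

\section{The Euler number of a maximal representation}\label{euler}

We need invariants which can be computed by cutting the surface. The character $w_\rho$ below is essentially the first Stiefel--Whitney class of \cite{GW}. The integer $\eps(\rho)$ plays the role of the Euler class of \cite{GW} and of the degree of the normal bundle in \cite{CTT}. We will not need to compare them.

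\subsection{The covering attached to a definite loop}

We view a definite loop $\xi$ as a plane bundle over the circle. In \eqref{graph}, the coordinates $y$ and $S(x)y$ give two charts of this bundle, over the complements of $z$ and of $z'$ respectively. The transition matrix $S(x)$ has positive determinant, which proves the following.

\begin{lemma}\label{orientation}
The bundle $\xi$ is orientable. For $z\neq z'$, bases $(u_1,u_2)$ of $\xi(z)$ and $(u_1',u_2')$ of $\xi(z')$ define the same orientation if and only if $\det\big(\omega(u_i,u'_j)\big)>0$.
\end{lemma}

Fix an orientation of $\xi$, and let $T=\IP(\xi)$ be the associated circle bundle. A definite symmetric matrix acts on $\IP^1(\IR)=\IR/\pi\IZ$, and it has a unique lift to $\IR$ which moves every point by less than $\pi/2$. This lift depends continuously on the matrix, and it fixes the preimages of the eigenlines. By gluing the two charts with these lifts we obtain an infinite cyclic covering
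$$\widetilde T\longrightarrow T.$$
The pairs $(z,z')$ together with a positively oriented adapted basis form a connected space, so the isomorphism class of this covering does not depend on the choices. Therefore, if a group $H$ acts symplectically on $V$ and preserves the oriented bundle $\xi$, the lifts of its elements to $\widetilde T$ form a central extension
$$0\longrightarrow\IZ\longrightarrow\widetilde H\longrightarrow H\longrightarrow1.$$

For $x,x'\neq z$ we define the \emph{transport} $p^z_{x,x'}:\widetilde T_x\to\widetilde T_{x'}$ by lifting those paths in $T$ which avoid the fibre $T_z$ and have constant image in $\IP(V/\xi(z))$. In other words, $p^z$ is the identity in the first chart. The group $\widetilde H$ permutes the transports.

\begin{lemma}\label{local}
Let $X$ be an infinite $H$-invariant subset of the circle. The extension $\widetilde H$ and its action on $\widetilde T_{|X}$ depend only on the oriented planes $\xi(x)$, $x\in X$, and on the action of $H$ on $V$.
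\end{lemma}

\begin{proof}
Choose $z,z'\in X$. Then $\widetilde T_{|X}$ and the transports $p^z$, $p^{z'}$ are described by the matrices $S(x)$, $x\in X$. Let $z''$ be a third point of $X$. If $x,x'\in X\setminus\{z,z''\}$, the charts for the pair $(z,z'')$ express $p^{z''}_{x,x'}$ in terms of $p^z_{x,x'}$ and $\xi_{|X}$. The same holds with $z'$ in place of $z$, and $p^{z''}_{z,z'}$ is obtained by composition. So all the transports involving only points of $X$ are determined by $\xi_{|X}$.

A fibrewise lift of $h\in H$ to $\widetilde T_{|X}$ which is compatible with these transports is determined by its restriction to one fibre. Hence $\widetilde H$ is exactly the group of such lifts.
\end{proof}

\begin{defi}
Let $\rho:\Gamma\to\Sp(4,\IR)$ be maximal, with loop $\xi$. We denote by $w_\rho:\Gamma\to\{\pm1\}$ the action of $\Gamma$ on the two orientations of $\xi$, and we say that $\rho$ is \emph{orientable} if $w_\rho$ is trivial. In this case the \emph{Euler number} $\eps(\rho)\in H^2(\Gamma,\IZ)=\IZ$ is the class of the extension $\widetilde\Gamma$. It changes sign with the orientation of $\xi$.
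\end{defi}

By Theorem \ref{limit} the construction can be carried out along a path of maximal representations, and $-1\in\Sp(4,\IR)$ acts trivially on $T$ and on the orientations. Hence $w_\rho$ and $|\eps(\rho)|$ are constant on each class. Moreover, restriction to a subgroup of finite index multiplies $\eps(\rho)$ by the index.

\subsection{Cutting the surface}

\begin{prop}\label{additive}
Let $\rho$ be maximal and orientable, and fix an orientation of $\xi$. Suppose that $\Sigma$ is cut along disjoint simple closed curves into pieces $Y$ with $\chi(Y)<0$, on each of which $\rho$ is conjugate either to $\iota_1\oplus\iota_2$ or to $\tau\circ\iota$, with $\iota_1,\iota_2,\iota$ Fuchsian. Then
$$\eps(\rho)=\sum_Y\eps(Y),$$
where $\eps(Y)=0$ in the first case and $\eps(Y)=\pm2\chi(Y)$ in the second. The number $\eps(Y)$ depends only on the restriction of $\rho$ to $\pi_1(Y)$ and on the orientation of its attracting planes, and it changes sign with this orientation.
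\end{prop}

\begin{proof}
Call a lift of $\gamma\neq1$ to $\widetilde\Gamma$ \emph{distinguished} if it has fixed points in both fibres $\widetilde T_{\gamma^\pm}$. There is at most one such lift, and this notion is compatible with inversion and conjugation. We will see that distinguished lifts exist for the boundary curves of the pieces. The extension $\widetilde\Gamma$ is the fundamental group of a circle bundle over $\Sigma$, and the distinguished lifts define sections along the cutting curves. We let $\eps(Y)$ be the relative Euler number. It is read from the element $\prod[\tilde a_i,\tilde b_i]\prod\tilde\gamma_j\in\IZ$, for standard generators of $H=\pi_1(Y)$ and distinguished lifts $\tilde\gamma_j$ of the boundary loops. Relative Euler numbers add up to $\eps(\rho)$. The last sentence of the statement follows from Lemma \ref{local}, applied to the set $X$ of fixed points of the nontrivial elements of $H$.

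{\bf First case.} Let $V=V_1\oplus V_2$ be the $H$-invariant splitting. For $x\in X$, the plane $\xi(x)$ is the sum of a line $\ell(x)\subset V_1$ and a line in $V_2$. If $z,z'\in X$, we can choose an adapted basis compatible with the splitting. Then $S(x)$ is diagonal for $x\in X$, so $p^z_{x,x'}$ and $p^{z'}_{x,x'}$ agree on the preimages of $\ell(x)$. The transport of these preimages is thus independent of $z\in X$, and it divides them into sections of $\widetilde T_{|X}$, which $\IZ$ permutes simply transitively. The group $\widetilde H$ permutes these sections too. The stabilizer of one of them maps isomorphically onto $H$, and its nontrivial elements are distinguished lifts. Hence $\eps(Y)=0$.

{\bf Second case.} For a linear form $x$ in two variables $Z_0,Z_1$, let $\xi_0(x)$ be the plane of cubic forms divisible by $x^2$. Write a cubic form as $\sum a_kZ_0^{3-k}Z_1^k$. Up to a scalar, $(-a_3,a_2/3)$ and $y=(a_0,a_1)$ are symplectic coordinates adapted to $(Z_1,Z_0)$. For $x=Z_0+tZ_1$ one finds
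$$S(x)=\begin{pmatrix}2t^3&-t^2\\-t^2&2t/3\end{pmatrix},\qquad\det S(x)=t^4/3.$$
Since $\SL(2,\IR)$ is transitive on pairs of distinct points of $\IP^1(\IR)$, the loop $\xi_0$ is definite. It contains the planes $\xi(x)$, $x\in X$, so by Lemma \ref{local} we may compute with $\xi_0$ and its covering $\widetilde T_0$.

The universal cover of $\SL(2,\IR)$ acts on $\widetilde T_0$. The lift of a hyperbolic element which lies on a one-parameter subgroup is distinguished, because this subgroup fixes the line $\langle x^3\rangle$ over each of its two fixed points $x$. As $\iota$ is Fuchsian, with these lifts we have $\prod[\tilde a_i,\tilde b_i]\prod\tilde\gamma_j=\zeta^{\pm\chi(Y)}$, where $\zeta$ is the endpoint of the lifted path $\rot(\theta)$, $0\leq\theta\leq\pi$ (see \cite{Goldman88}). It remains to see that $\zeta$ acts as $\pm2\in\IZ$, that is, to lift the loop $x\mapsto\langle x^3\rangle$ to $\widetilde T_0$.

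This line is spanned by $(1,3t)$ in the first chart and by $(-t,1)$ in the second. For $-1\leq t\leq1$ we lift it to the angle $\arctan(3t)$ in the first chart. At $t=\pm1$ the corresponding angle in the second chart is $\pm3\pi/4$. When $t$ runs from $1$ through $\infty$ to $-1$, the angle in the second chart increases from $3\pi/4$ to $5\pi/4=-3\pi/4+2\pi$. The deck group is generated by the translation by $\pi$, so the lift closes up after two deck transformations, as required.
\end{proof}

\section{Gluing pairs of pants}\label{gluing}

\begin{defi}
A triple $(C,K,R)$ of elements of $\Sp(4,\IR)$, or of $\SL(2,\IR)$, is \emph{admissible} if the eigenvalues of $C$ are real, positive and different from $1$, and if
$$KCK^{-1}=C^{-1},\qquad R^3=1,\qquad(CR^{-1})^2=-1.$$
\end{defi}

Put $J=CR^{-1}$ and $B=-C^2$. Then $BR^{-1}=JRJ^{-1}$ has cube $1$. Hence the matrices $B_i=R^{-i}BR^i$ satisfy $B_0B_1B_2=1$, and they are the boundary holonomies of a flat bundle on a pair of pants $P$. On the $i$-th boundary circle we mark the frame $R^{-i}$, in which the holonomy is $B$.

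Decompose $\Sigma$ into $2g-2$ pairs of pants, and identify each of them with $P$ as an oriented surface. Take an admissible triple for each of them, all with the same $C$ and $K$. Since $KBK^{-1}=B^{-1}$, we can glue the flat bundles so that, along each curve, one marked frame is obtained from the other by $K$. We call the holonomy $\rho$ the \emph{glued representation}. It depends continuously on the matrices, and it takes values in the group that they generate.

The orientation of $P$ is fixed as follows. Let $(c,k,r)$ be an admissible triple in $\SL(2,\IR)$ such that $\omega(v,rv)$ is positive definite. The equations $\tr r=-1$ and $\tr(cr^{-1})=0$ show that $(c,r)$ is conjugate in $\SL(2,\IR)$ to
\begin{equation}\label{model}
c_\lambda=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
r_\lambda=\begin{pmatrix}-1-\nu&-1-\nu-\nu^2\\1&\nu\end{pmatrix},\qquad\nu=\frac1{\lambda^2-1},
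\end{equation}
for some $\lambda>1$. The three boundary traces are $<-2$, so the representation of $\pi_1(P)$ is the holonomy of a hyperbolic pair of pants \cite{Goldman09}. We orient $P$ so that it is Fuchsian. By continuity this orientation does not depend on $\lambda$.

\begin{lemma}\label{crossing}
Suppose that the glued representation $\rho:\Gamma\to\Sp(4,\IR)$ is maximal. Let $(u_1,u_2)$ be a basis of the attracting plane $L^+$ of $C$, and let $\kappa$ be the sign of $\det\big(\omega(u_i,Ku_j)\big)$. If a loop $\gamma$ crosses the curves of the decomposition $m$ times, then $w_\rho(\gamma)=\kappa^m$.
\end{lemma}

\begin{proof}
Each lift of a marked frame to the universal cover carries $(u_1,u_2)$ to a basis of $\xi(x)$, where $x$ is the attracting end of the corresponding boundary line. So it defines an orientation of $\xi$, in an equivariant way.

Since $\det(B_{|L^+})>0$, the holonomy of each boundary loop preserves the orientations. By Lemma \ref{orientation}, the orientations defined by the frames $R^{-i}$ and $R^{-i-1}$ differ by a sign which does not depend on $i$. Its cube is $1$, so it is $1$. Thus all the marked frames of one lifted pair of pants define the same orientation. By Lemma \ref{orientation} again, the orientations defined by two adjacent pairs of pants differ by $\kappa$.
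\end{proof}

Let $\mathcal P$ be the set of pairs $(J,R)$ in $\Sp(4,\IR)$ such that:
\begin{enumerate}
\item $J$ is a positive complex structure;
\item there are $v_1,v_2\in V$ with $\omega(v_1,v_2)=1$, $Rv_2=v_1$ and $Rv_1=-v_1-v_2$, and $R$ is the identity on the $\omega$-orthogonal complement of $E=\langle v_1,v_2\rangle$;
\item $JR$ has four distinct positive eigenvalues.
\end{enumerate}

\begin{lemma}\label{connected}
The set $\mathcal P$ is path connected, and it contains $(\tau(c_\lambda r_\lambda^{-1}),\tau(r_\lambda))$ for all $\lambda>1$.
\end{lemma}

\begin{proof}
The matrices $c_\lambda r_\lambda^{-1}$ and $r_\lambda$ are conjugate to $\rot(-\pi/2)$ and $\rot(2\pi/3)$. By \eqref{weights} their images are conjugate to $\rot(\pi/2)\oplus\rot(\pi/2)$ and $1\oplus\rot(-2\pi/3)$, and $\tau(c_\lambda)$ has eigenvalues $\lambda^{\pm1},\lambda^{\pm3}$. This proves the second assertion.

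Suppose that $(J,R)$ satisfies (1) and (2), and put
$$a=\omega(v_1,Jv_1),\quad b=\omega(v_1,Jv_2),\quad d=\omega(v_2,Jv_2),\quad\Delta=ad-b^2,\quad q=a+b+d.$$
Let $J_E$ be the restriction of $J$ to $E$ followed by the $\omega$-orthogonal projection onto $E$. In the basis $(v_1,v_2)$ we have $J_E=\left(\begin{smallmatrix}-b&-d\\a&b\end{smallmatrix}\right)$ and $R_{|E}=r=\left(\begin{smallmatrix}-1&1\\-1&0\end{smallmatrix}\right)$. Since $R-1$ factors through $E$ and $J(x-J)^{-1}=(xJ-1)/(x^2+1)$, we get
$$\det(x-RJ)=\det\big(x^2+r-x(r-1)J_E\big)=x^4-qx^3+(3\Delta-1)x^2-qx+1.$$
This equals $(x^2-t_1x+1)(x^2-t_2x+1)$ with $t_1+t_2=q$ and $t_1t_2=3\Delta-3$. Condition (3) means that $t_1>t_2>2$, for a suitable numbering.

These inequalities imply $q>0$ and $\Delta>1$, so the hermitian matrix $\left(\begin{smallmatrix}a&b+i\\b-i&d\end{smallmatrix}\right)$ is positive definite. It is the Gram matrix of $(v_1,v_2)$ in the hermitian space $(V,J)$. Hence $(a,b,d)$ determines $(J,R)$ up to conjugation in the connected group $\Sp(4,\IR)$. Conversely, every real triple with $t_1>t_2>2$ comes from a pair in $\mathcal P$, which can be chosen continuously.

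Finally, in the linear coordinates $q$, $\alpha=a+2b$, $\beta=d+2b$ we have
$$\alpha^2-\alpha\beta+\beta^2=q^2-3\Delta=t_1^2+t_1t_2+t_2^2-3>0.$$
So the set of these triples is homeomorphic to $\{t_1>t_2>2\}\times S^1$, which is path connected.
\end{proof}

\section{Integer points}\label{integer}

Consider the matrices $K=\Omega$ and
$$
C=\begin{pmatrix}4&2&1&2\\2&2&1&1\\1&1&1&0\\2&1&0&2\end{pmatrix},
$$
$$
R_0=\begin{pmatrix}0&0&-2&-1\\0&0&-1&-1\\1&-1&-1&0\\-1&2&0&-1\end{pmatrix},\qquad
J_0=\begin{pmatrix}-3&-5&10&6\\-2&-3&6&4\\-2&0&3&2\\0&-5&5&3\end{pmatrix},
$$
$$
R_1=\begin{pmatrix}-5&1&1&-2\\0&2&1&1\\-12&0&1&-6\\6&-1&-1&3\end{pmatrix},\qquad
J_1=\begin{pmatrix}4&-2&-3&-2\\2&-1&-2&-2\\7&-4&-4&-2\\-4&3&2&1\end{pmatrix}.
$$

\begin{lemma}\label{matrices}
The triples $(C,K,R_0)$ and $(C,K,R_1)$ are admissible triples in $\Sp(4,\IZ)$, and $C=J_0R_0=J_1R_1$. Moreover:
\begin{enumerate}
\item $R_0^2+R_0+1=0$ and $\omega(v,R_0v)$ is positive definite;
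\item $(J_1,R_1)\in\mathcal P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct multiplication gives $C=J_0R_0=J_1R_1$ and $C\Omega C=\Omega$. As $C$ is symmetric, it is symplectic and $KCK^{-1}=C^{-1}$. From $\tr C=9$ and $\tr C^2=47$ we get its characteristic polynomial
$$f(x)=x^4-9x^3+17x^2-9x+1.$$
So $C+C^{-1}$ has the eigenvalues $(9\pm\sqrt{21})/2$, both greater than $2$.

We have $R_0=\left(\begin{smallmatrix}0&-Q\\Q^{-1}&-I\end{smallmatrix}\right)$ with $Q=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ positive definite. Hence $R_0$ is symplectic and satisfies (1).

Put $v_1=(1,0,2,-1)$ and $v_2=(0,-1,2,0)$. Then $\omega(v_1,v_2)=1$, $R_1v_2=v_1$ and $R_1v_1=-v_1-v_2$. The orthogonal complement of these vectors is spanned by $(0,1,-1,0)$ and $(1,2,0,-2)$, which $R_1$ fixes. In particular $R_1$ is symplectic of order three.

It follows that $J_0$ and $J_1$ are symplectic. The matrices $\Omega J_0$ and $\Omega J_1$ are symmetric, so $J_0^2=J_1^2=-1$. The leading principal minors of $\Omega J_1$ are $7,5,3,1$, so $J_1$ is positive.
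\end{proof}

Let $0\leq n\leq2g-2$. Choose $n$ pairs of pants of the decomposition whose union $\Sigma'$ is connected (or empty if $n=0$). Let
$$\rho_n:\Gamma\longrightarrow\Sp(4,\IZ)$$
be the representation glued from $(C,K,R_1)$ on these pairs of pants and from $(C,K,R_0)$ on the others.

\begin{prop}\label{hybrid}
The representation $\rho_n$ is maximal and orientable, and $|\eps(\rho_n)|=2n$.
\end{prop}

\begin{proof}
We deform the four matrices $C,K,R_0,R_1$ over $\IR$, keeping both triples admissible. Since $C$ is symmetric, a conjugation by an orthogonal symplectic matrix brings us to
$$C=\diag(\lambda,\mu,\lambda^{-1},\mu^{-1})=c_\lambda\oplus c_\mu,\qquad\lambda>\mu>1,\qquad K=\Omega.$$
Let $\mathcal D$ be the group of diagonal symplectic matrices with positive entries.

Put $I_0=2R_0+1$, so that $I_0^2=-3$. Then $C+C^{-1}=(J_0I_0+I_0J_0)/2$ commutes with $I_0$, so $R_0$ preserves the two eigenplanes of $C+C^{-1}$. By Lemma \ref{matrices}(1) and \eqref{model}, $R_0$ is conjugate under $\mathcal D$ to $r_\lambda\oplus r_\mu$. As $\mathcal D$ is connected and commutes with $C$, we can first deform $R_0$ to $r_\lambda\oplus r_\mu$.

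By Lemma \ref{connected} there is a path $(J(s),R(s))$ in $\mathcal P$ from $(J_1,R_1)$ to a pair $(\tau(cr^{-1}),\tau(r))$, with $(c,r)$ as in \eqref{model}. After conjugating it by a path starting at the identity, we may assume that $J(s)R(s)=c_{\lambda(s)}\oplus c_{\mu(s)}$ with $\lambda(s)>\mu(s)>1$. We follow the path
$$C=J(s)R(s),\qquad K=\Omega,\qquad R_0=r_{\lambda(s)}\oplus r_{\mu(s)},\qquad R_1=R(s).$$
At its end $C=\tau'(c)$ and $R_1=\tau'(r)$ for a conjugate $\tau'$ of $\tau$. By \eqref{weights}, $\tau'(\rot(\pi/2))$ is a definite complex structure. It conjugates $C$ to $C^{-1}$, so it is conjugate to $\pm\Omega$ under $\mathcal D$. We conjugate $R_1$ and $\tau'$ along a path in $\mathcal D$, and we obtain in addition $K=\tau'(k)$ with $k=\pm\rot(\pi/2)$.

We have joined $\rho_n$ to a glued representation $\rho$ whose restriction to $\Sigma'$ is $\tau'\circ\iota$, where $\iota$ is glued from $(c,k,r)$ and is therefore Fuchsian. On each of the other pairs of pants, $\rho$ is a sum of two Fuchsian representations. Hence $\rho$ is maximal, and so is the whole path. Since $K$ is definite, $\rho$ is orientable by Lemma \ref{crossing}. Proposition \ref{additive} gives $|\eps(\rho)|=2|\chi(\Sigma')|=2n$.
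\end{proof}

\begin{prop}\label{nonorientable}
Every nontrivial character $\Gamma\to\{\pm1\}$ is equal to $w_\rho$ for some maximal representation $\rho:\Gamma\to\Sp(4,\IZ)$.
\end{prop}

\begin{proof}
Let $\Phi=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, and consider the elements of $\Sp(4,\IZ)$
$$C'=\begin{pmatrix}I&-\Phi\\-\Phi^{-1}&2I\end{pmatrix},\qquad
K'=\begin{pmatrix}0&-\Phi\\\Phi^{-1}&0\end{pmatrix},\qquad
R'=\begin{pmatrix}0&-I\\I&-I\end{pmatrix}.$$
An orthogonal diagonalization of $\Phi$ splits $(C',K',R')$ into two triples $(c,k,r)$ in $\SL(2,\IR)$. They are given by the same formulas, with $\Phi$ replaced by one of the roots $\varphi$ of $x^2-x-1$. We have
$$\tr c=3,\qquad\tr k=\tr(kc)=0,\qquad\tr(cr^{-1})=-1+\varphi-\varphi^{-1}=0,$$
and $r$ has order three with $\omega(v,rv)$ positive definite. So these triples are admissible. The representation $\rho$ glued from $(C',K',R')$ is a sum of two Fuchsian representations, hence it is maximal.

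The form $\omega(v,kv)$ is definite with the sign of $\varphi$, and the two roots have opposite signs. Thus $\kappa=-1$ in Lemma \ref{crossing}. If we choose a decomposition in which one pair of pants is glued to itself, then $w_\rho$ is nontrivial. We conclude because the mapping class group acts transitively on the nonzero elements of $H^1(\Sigma,\IZ/2\IZ)$.
\end{proof}

\begin{theorem}\label{main}
For every $g\geq2$, each connected component of the space of maximal representations $\Gamma\to\Sp(4,\IR)$ contains a representation with values in $\Sp(4,\IZ)$.
\end{theorem}

\begin{proof}
Propositions \ref{hybrid} and \ref{nonorientable} give $(2g-1)+(2^{2g}-1)$ maximal representations in $\Sp(4,\IZ)$, any two of which are distinguished by $w_\rho$ or by $|\eps(\rho)|$. They lie in different classes, so by Remark \ref{classes} there is one in each class. Multiplication by a character $\Gamma\to\{\pm1\}$ preserves integrality, and the theorem follows.
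\end{proof}

\begin{cor}\label{criterion}
A maximal representation $\rho$ lies in a Gothen component if and only if it is orientable and $0<|\eps(\rho)|<4g-4$. Each Gothen component contains exactly one of $\rho_1,\dots,\rho_{2g-3}$.
\end{cor}

\begin{proof}
The previous proof shows that $w_\rho$ and $|\eps(\rho)|$ determine the class, and that $|\eps(\rho)|\in\{0,2,\dots,4g-4\}$. The class with $w_\rho=\eta\neq1$ contains $\iota\oplus\eta\iota$, the class with $\eps=0$ contains $\iota\oplus\iota$, and the class with $|\eps|=4g-4$ contains $\tau\circ\iota$. None of these representations is Zariski dense. So the $2g-3$ remaining classes are the Gothen components.
\end{proof}

The centralizer of $C$ in $\Sp(4,\IZ)$ has rank two, whereas Dehn twists only use the powers of $B$. Bending in the other direction gives new integer points.

\begin{theorem}\label{infinite}
In the component of $\rho_n$, for $0\leq n\leq2g-2$, the images of the representations with values in $\Sp(4,\IZ)$ fall into infinitely many conjugacy classes of subgroups of $\Sp(4,\IR)$. In particular, the integer points of each Gothen component form infinitely many orbits under conjugation and the mapping class group.
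\end{theorem}

\begin{proof}
The polynomial $f$ is irreducible: for $t=(9+\sqrt{21})/2$, the number $t^2-4$ has norm $37$, so it is not a square in $\IQ(t)$. Thus $\IZ[C]$ is an order in a totally real quartic field. Its units of norm one over $\IQ(t)$ lie in $\Sp(4,\IZ)$, and they form a group of rank two by Dirichlet's theorem. Write $B=-\diag(D,D^{-1})$ in a symplectic eigenbasis, with $D=\diag(\lambda^2,\mu^2)$. We can choose such a unit $u=\diag(U,U^{-1})$, where $U$ is diagonal and positive and $\log U$ is not proportional to $\log D$.

Let $\delta$ be a nonseparating curve of the decomposition. Let $\rho^{(m)}$ be obtained from $\rho_n$ by using $u^mK$ instead of $K$ along $\delta$. This makes sense for all real $m$, so $\rho^{(m)}$ lies in the component of $\rho_n$, and it is integral for $m\in\IZ$. Denote its loop by $\xi$, and put $\Lambda_m(\gamma)=\det\big(\rho^{(m)}(\gamma)_{|\xi(\gamma^+)}\big)$. We claim that $\Lambda_m(\gamma)\to\infty$ as $m\to\infty$, uniformly over the $\gamma\in\Gamma$ whose axis crosses a lift of $\delta$.

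Up to conjugation this lift is the axis of an element $\delta\in\Gamma$ with $\rho^{(m)}(\delta)=B$. We use \eqref{graph} for the pair $(\delta^+,\delta^-)$. The two pairs of pants adjacent to the axis have limit points $x_0$, $x_0'$ with $\xi(x_0)=R_i^{-1}L^+$ and $\xi(x_0')=u^mKR_j^{-1}L^+$, for some $i,j\in\{0,1\}$. Write $|S|$ for the positive one of $\pm S$. Since $S$ is monotone and $S(\delta x)=DS(x)D$, we have, with constants independent of $m,k,l$,
$$|S(x)|\asymp D^{2k}\ \text{ on }[\delta^kx_0,\delta^{k+1}x_0],\qquad
|S(x)|\asymp U^{2m}D^{2l}\ \text{ on }[\delta^lx_0',\delta^{l+1}x_0'],$$
and $S$ has opposite signs on the two sides of the axis.

Replacing $\gamma$ by its inverse if necessary, we may assume that $\gamma^+$ lies in an interval of the first kind and $\gamma^-$ in one of the second kind. As $\delta$ is simple, the geodesic with ends $\gamma\delta^\pm$ separates $\gamma^+$ from the first pair of pants. So $\gamma\delta^+$, $\gamma\delta^-$ and $\gamma^+$ lie in the same interval $[\delta^kx_0,\delta^{k+1}x_0]$. Let $[x,x']\in\bigwedge^4V$ be the product of bivectors spanning $\xi(x)$ and $\xi(x')$. For $z\neq\gamma^\pm$ we have
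$$\Lambda_m(\gamma)^2=\frac{[\gamma z,\gamma^-]\,[z,\gamma^+]}{[\gamma z,\gamma^+]\,[z,\gamma^-]}.$$
We can normalize the bivectors so that $[x,x']=\det(S(x)-S(x'))$ and $[\delta^+,x]=1$. Put $M=U^{2m}D^{2(l-k)}$. Taking $z=\delta^+$ and then $z=\delta^-$, we obtain
$$\Lambda_m(\gamma)^2\gtrsim\det(1+M)\qquad\text{and}\qquad\Lambda_m(\gamma)^2\gtrsim\det(1+M^{-1}).$$
By the choice of $U$, the norm of $\log M$ is at least a positive multiple of $|m|$, whatever $l-k$ is. This proves the claim.

Suppose that infinitely many $\rho^{(m)}$, $m\in\mathbb N$, have conjugate images. They are faithful, so for each such $m$ the group $\Gamma$ has a generating set on which $\Lambda_m$ is bounded independently of $m$. One of the generators has nonzero algebraic intersection with $\delta$, which contradicts the claim.
\end{proof}

\section{Other lattices}\label{lattices}

For an arbitrary lattice we allow the genus to grow, and we prescribe the ratio $|\eps(\rho)|/(4g-4)$.

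\begin{theorem}\label{everylattice}
Let $\Lambda$ be a lattice in $\Sp(4,\IR)$, and let $\theta$ be a rational number with $0<\theta<1$. There are a genus $g$ and a representation $\rho:\Gamma\to\Lambda$ in a Gothen component such that $|\eps(\rho)|=\theta\,(4g-4)$.
\end{theorem}

\begin{proof}
By the arithmeticity theorem of Margulis and the classification of the forms of $\Sp_4$ (see \cite{Morris}), $\Lambda$ is commensurable with the group of integer points of $\mathbf G=\SU(h)$. Here $h$ is a hermitian form of rank two over a quaternion algebra $A$ with totally real centre $F$. The algebra $A$ splits at exactly one real place, and $h$ is definite at the others. Hermitian forms over $A$ are classified by their rank and their signatures, and $h$ can be rescaled by $F^\times$, so $\mathbf G$ depends only on $A$.

{\bf First case.} Suppose that $A$ is split. Then $F=\IQ$ and $\Lambda$ is commensurable with a conjugate of $\Sp(4,\IZ)$. Choose $g$ and $n$ with $n=\theta(2g-2)$, and restrict the corresponding conjugate of $\rho_n$ to the preimage of $\Lambda$. This does not change the ratio, and Corollary \ref{criterion} applies.

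{\bf Second case.} Suppose that $A$ is a division algebra. As in \cite{Aud1,Aud2}, we twist $\tau$ by the Galois cocycle defining $A$. We get an $F$-homomorphism from $\SL_1(A)$ to a form of $\Sp_4$ whose algebra is Brauer equivalent to $A^{\otimes3}$, hence to $A$. At a ramified real place the compact group $\SL_1(A)$ acts irreducibly, so the hermitian form is definite. This form of $\Sp_4$ is therefore $\mathbf G$. The integer points of $\SL_1(A)$ are cocompact in $\SL(2,\IR)$. So, up to conjugation, there are a closed surface $\Sigma_0$ and a Fuchsian representation $\iota$ of $\pi_1(\Sigma_0)$ in the $F$-points of $\SL_1(A)$ such that $\sigma=\tau\circ\iota$ takes values in $\Lambda$.

Let $\delta$ be a nonseparating simple closed curve on $\Sigma_0$, and put $b=\sigma(\delta)$ and $t=\tr\iota(\delta)\in F$. The eigenvalues of $b+b^{-1}$ are $t$ and $t^3-3t$. Let $s$ act as $1$ on one eigenplane and as $-1$ on the other. It is a polynomial in $b+b^{-1}$ with coefficients in $F$, so $s\in\mathbf G(F)$ commensurates $\Lambda$. It commutes with $b$ and reverses the orientation of the attracting plane $L^+$ of $b$. We replace $\Sigma_0$ by a finite cover and $\delta$ by a lift of a power, which is again simple and nonseparating. In this way we can assume that $s\sigma s^{-1}$ also takes values in $\Lambda$.

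Let $Y$ be the surface $\Sigma_0$ cut along $\delta$. The representations $\sigma$ and $s\sigma s^{-1}$ give two flat $\Lambda$-bundles on $Y$, with holonomy $b$ along both copies of $\delta$. Choose positive integers with $(n_1-n_2)/(n_1+n_2)=\theta$. Glue cyclically $n_1$ copies of the first bundle and $n_2$ copies of the second. We obtain a closed surface $\Sigma$ and a representation $\rho:\pi_1(\Sigma)\to\Lambda$, which is maximal because it is so on each piece.

Both $\sigma$ and $s\sigma s^{-1}$ are orientable. By Lemma \ref{orientation}, one orientation of $L^+$, used along all the copies of $\delta$, thus defines an invariant orientation of the loop of $\rho$. The element $s$ identifies the two kinds of pieces and reverses this orientation, so their contributions in Proposition \ref{additive} are opposite. Hence
$$|\eps(\rho)|=2(n_1-n_2)|\chi(Y)|=2\theta\,|\chi(\Sigma)|,$$
and we conclude by Corollary \ref{criterion}.
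\end{proof}

\section{Examples and final remarks}

\subsection{Genus two}

For $g=2$ there is a single Gothen component. Take two pairs of pants glued along their three boundary circles, the first with $R_1$ and the second with $R_0$. By Corollary \ref{criterion}, the matrices
$$R_1^{-i}BR_1^{i},\qquad KR_0^{-i}BR_0^{i}K^{-1},\qquad R_1^{-i}KR_0^{i}K^{-1}\qquad(i=0,1,2)$$
generate the image of a representation in this component. It is a Zariski dense subgroup of $\Sp(4,\IZ)$, isomorphic to the fundamental group of a closed surface of genus two.

\subsection{The extreme values of $n$}

The matrices $C$, $K$ and $R_0$ commute with $C+C^{-1}$. So $\rho_0$ takes values in a Hilbert modular group of $\IQ(\sqrt{21})$, and both of its real projections are Fuchsian. At the other end, $\rho_{2g-2}$ is a Hitchin representation. The integer points in the Gothen components interpolate between the two, one pair of pants at a time.

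\subsection{The adjoint group}

The maximal representations in $\PSp(4,\IR)$ have further Zariski dense components, whose elements do not lift to $\Sp(4,\IR)$; see \cite{CTT}. Our glued representations are defined in $\Sp(4,\IR)$ from the start, so Theorem \ref{main} says nothing about integer points in these components.

\end{document}
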